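\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Recurrence of a Pingpong with Gravity]{An Elementary Proof of Recurrence for a Piecewise Smooth Pingpong with Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ball bounces elastically, under gravity $g$, on a platform whose height $f(t)$ is periodic and piecewise $C^3$, with one corner per period. Zhou's theorem states that if $\ddot f>0$ throughout, or $\ddot f<-g$ throughout, then almost no orbit escapes and the collision map is recurrent. We give a self-contained proof. Ergodicity of the high energy limit comes from an integration by parts, with no invariant manifolds and no local ergodic theorem. Recurrence comes from joining outgoing orbits to incoming ones. This second argument replaces a lemma which the original proof applies outside its hypotheses.
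\end{abstract}
\maketitle

\section{Introduction}

Fermi \cite{Fermi} and Ulam \cite{Ulam} asked whether collisions with a moving wall can drive the energy of a particle to infinity. For a ball between two walls, invariant curves forbid this if the motion is smooth enough \cite{LaLe}. If the motion has a corner, de Simoi and Dolgopyat \cite{deSD} showed that the high energy dynamics is close to a sawtooth map, and that escape has probability zero when this map is hyperbolic. Hyperbolic sawtooth maps had been proved ergodic by Vaienti \cite{Va} and Chernov \cite{Ch92}.

With one wall and gravity, even an analytic motion can accelerate a set of infinite measure \cite{Pu77}. The main theorem of Zhou \cite{Zh} excludes this for piecewise $C^3$ motions with $\ddot f>0$ or $\ddot f<-g$. Its proof, the only one we know, has two stages. First, the limit map at infinite energy is shown to be ergodic. This is done by checking, for each sign of $\ddot f$, the six hypotheses of the local ergodic theorem of Liverani and Wojtkowski \cite{LW}, and then passing from local to global ergodicity. Second, a lemma of \cite{deSD} is invoked to return to the true dynamics.

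In this paper we replace the first stage by two short lemmas, valid for both signs. An invariant function has bounded variation, by the divergence theorem. Its variation is then zero, by the chain rule. No stable manifolds, absolute continuity, Hopf chains or Sinai--Chernov coverings are needed, and the conclusion is global at once.

Our second stage is longer than the citation it replaces, because the cited lemma does not apply to this model (Remark \ref{gap}). The idea is simple. If a positive flux of orbits goes to infinity, then an equal flux comes from infinity. Where the two streams cross at velocity $N$, they produce a measure at least $c/N$ of orbits which rise from low energy, turn around near $N$ and come back. All such excursions together have finite measure, whereas $\sum 1/N=\infty$. One of the lemmas also yields Zhou's escaping and bounded orbits, without decay of correlations or a central limit theorem.

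Several ingredients are borrowed. Coding a second order recursion by integer parts follows Percival and Vivaldi \cite{PV}. In Lemma \ref{bv}, Step 1 is Hopf's observation \cite{Ho}, and Step 2 is a finite time form of the $C^1$ regularity of stable directions on surfaces \cite{HP}. Our sums over singularity curves are relatives of the tail bound of \cite{SC,LW}. A different way of proving ergodicity by showing that a distributional gradient vanishes appears in \cite{RRW}. Lemma \ref{growth} is a variant of Chernov's growth lemma \cite{Ch99}, and its use of monotonicity is akin to the complexity bound in \cite{Zh}. The final summation imitates the criterion of Nash-Williams \cite{NW}. A similar borderline recurrence was proved for the Galton board in \cite{CD}, through limit theorems.

\section{Main Results}

The height $f$ of the wall is continuous, $1$-periodic, and $C^3$ on $(0,1)$ with bounded third derivative. It is \emph{admissible} if $\inf\ddot f>0$ or $\sup\ddot f<-g$. These are the hypotheses of \cite{Zh}, with the uniform bounds used there made explicit.

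A collision is described by its time $t\in\R/\Z$ and the outgoing velocity $v>\dot f(t)$. Outside a null set of singular orbits, the collision map $F$ is invertible and preserves the Liouville measure $\mu=(v-\dot f(t))\,dt\,dv$. An orbit is \emph{escaping} if $v_n\to\infty$. The \emph{limit map} is the area-preserving map
\[
F_\infty(t,v)=\bigl(t+2v/g,\ v+2\dot f(t+2v/g)\bigr).
\]

\begin{thm}[Ergodicity]\label{erg}
If $f$ is admissible, then $F_\infty$ is conservative and ergodic on the cylinder $\R/\Z\times\R$. In particular its factor on the torus $\R/\Z\times\R/g\Z$ is ergodic.
\end{thm}

The last assertion is \cite[Theorems 1 and 2]{Zh}. The next statement is the main result \cite[Theorem 5 and Corollary 6]{Zh}, and the one after it is \cite[Theorem 7]{Zh}.

\begin{thm}[Null Escaping Set and Recurrence]\label{main}
If $f$ is admissible, then the escaping orbits of $F$ form a null set, and almost every orbit returns arbitrarily close to its starting point.
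\end{thm}

\begin{thm}\label{orbits}
If $f$ is admissible, then above any given energy $F$ has both escaping and bounded orbits.
\end{thm}

\begin{rmk}\label{gap}
\textup{The recurrence lemma \cite[Lemma 6.1]{deSD} assumes an invariant measure with \emph{bounded} density. This hypothesis is omitted in \cite[Lemma 5.1]{Zh}, and the density of $\mu$ grows like $v$. (We refer to the arXiv versions of both papers.) The hypothesis cannot simply be dropped. The nearest neighbor walk on $\mathbb N$ with conductances $\ell^a$ has transition probabilities $\frac12+O(1/\ell)$, so its limit has no drift, yet it is transient for every $a>1$. Our model corresponds to the borderline value $a=1$.}
\end{rmk}

\section{Preliminaries}

In this section we choose coordinates in which the two kinds of admissible motion look alike. Distances and lengths refer to the maximum norm, and $\{\cdot\}$ is the fractional part. The letters $C,c$ denote positive constants, and $A\asymp A'$ means $cA'\le A\le CA'$.

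\subsection{The Collision Map}
Let $t_k\in\R$ be the collision times and $s_k=t_{k+1}-t_k$. Put
\[
h(t)=2t+\frac4g\dot f(t),\qquad q(t,t')=\frac2g\,\frac{f(t')-f(t)}{t'-t}.
\]
Admissibility says exactly that $\inf|h'|>2$. The $k$-th flight starts with velocity $v_k=\frac g2(s_k+q(t_k,t_{k+1}))$ and ends with velocity $v_k-gs_k$. At a collision the incoming and outgoing velocities add up to $2\dot f$. Hence
\begin{equation}\label{rec}
t_{k+1}+t_{k-1}=h(t_k)-q(t_{k-1},t_k)-q(t_k,t_{k+1}).
\end{equation}
The function $q$ is bounded and continuous for $t'>t$. For large $s=t'-t$, it is $O(1/s)$, and so are its first two derivatives at noninteger times.

So at high energy we may use $(x,y)=(t_0,t_1)\in\R^2/\Z(1,1)$ as coordinates. The integer grid cuts this cylinder into open squares $Q_\ell$, where $\ell=\lfloor y\rfloor-\lfloor x\rfloor$ is the \emph{level}. We identify each of them with $Q=(0,1)^2$. For large $\ell$,
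\begin{equation}\label{dens}
v=g\ell/2+O(1),\qquad d\mu\asymp\ell\,dx\,dy\qquad\text{on }Q_\ell,
\end{equation}
and $F^{\pm1}$ changes the level by at most a constant $K\ge1$.

Reversing time turns $F^{-1}$ into the collision map of the admissible motion $f(-t)$ and preserves levels. Each statement below therefore has a \emph{mirror} version for the inverse map, with the roles of $x$ and $y$ exchanged.

\subsection{The Limit Map}
In the coordinates $(x,y)=(t,t+2v/g)$ the limit map is \eqref{rec} with $q=0$, that is, $F_\infty(x,y)=(y,h(y)-x)$. On $Q\times\Z$ it reads $F_\infty(p,\ell)=(Tp,\ell+\gamma(p))$, where
\[
T(x,y)=(y,\{h(y)-x\}),\qquad\gamma(x,y)=\lfloor h(y)-x\rfloor .
\]
The map $T$ preserves area, and $(x,y)\mapsto(y,x)$ conjugates it to $T^{-1}$. Since $\int_0^1h=1$ and both coordinates of $T$ have mean $\frac12$, we have $\int_Q\gamma=1-\frac12-\frac12=0$.

\subsection{Cells, Curves and Singularity Lines}
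Let $\eps=\pm1$ be the sign of $h'$, and fix $\theta\in(0,1)$ with $\theta+\theta^{-1}<\inf|h'|$. Let $L$ be any sufficiently large integer. This subsection applies to orbit segments of $F$ above level $L/2$, and to all orbit segments of $F_\infty$.

By \eqref{rec}, the images $(\xi_k,\xi_{k+1})$ of a tangent vector satisfy
\begin{equation}\label{lin}
\beta_k^+\xi_{k+1}+\beta_k^-\xi_{k-1}=\alpha_k\xi_k,\qquad
\alpha_k=h'(t_k)+O(1/\ell),\quad\beta_k^\pm=1+O(1/\ell),
\end{equation}
with no error terms for $F_\infty$. The coefficients are uniformly Lipschitz in $t_{k-1},t_k,t_{k+1}$ as long as the integer parts of these are fixed.

An \emph{$n$-cell} is the set of points of a square whose first $n$ images lie in prescribed squares. For $p,p'$ in one $n$-cell, the differences $\xi_k=t_k-t_k'$ also satisfy an equation of the form \eqref{lin}, by the mean value theorem. Thus $(\theta+\theta^{-1})|\xi_k|\le|\xi_{k-1}|+|\xi_{k+1}|$ for $1\le k\le n$. It follows that $|\xi_k|-\theta^k-\theta^{n+1-k}$ has no positive maximum on $0\le k\le n+1$, and so
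\begin{equation}\label{cell}
|F^kp-F^kp'|\le\theta^k+\theta^{n-k}\qquad(0\le k\le n).
\end{equation}

The slopes $\omega_k=\xi_{k-1}/\xi_k$ obey
\begin{equation}\label{slope}
\omega_{k+1}=\beta_k^+/(\alpha_k-\beta_k^-\omega_k).
\end{equation}
Hence $|\omega_k|\le\theta$ implies $\theta_0\le\eps\omega_{k+1}\le\theta$, for a constant $\theta_0>0$. An \emph{unstable curve} is a $C^1$ graph $x=\psi(y)$ over an open interval, contained in a square, with $\theta_0\le\eps\psi'\le\theta$. \emph{Stable curves} are the mirror notion.

Let $W$ be an unstable curve or a vertical segment, and let $|W|$ be its length. Then $F$ expands $W$ by at least $\theta^{-1}$, and $t_2$ is monotone along $W$. So the grid cuts $FW$ into boundedly many unstable curves, lying in different squares. By induction, a nonempty intersection of $W$ with an $n$-cell is an arc. Its image under $F^n$ is an unstable curve, called a \emph{piece} of $F^nW$.

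The cuts occur on the singularity set $\cS=\{t_2\in\Z\}$. As a preimage of horizontal lines, $\cS$ meets each square in boundedly many stable curves.

\section{Ergodicity of the Limit Map}

In this section we prove Theorem \ref{erg}. Cells and $\cS$ refer to $F_\infty$. Recall that the \emph{variation} of $u\in L^1(Q)$ is the supremum of $\int u\dv X$ over vector fields $X\in C^1_c(Q,\R^2)$ with $|X|\le1$.

\begin{lemma}\label{bv}
Let $P:Q\to Q$ be either $T$ or, if it is defined almost everywhere, the first return map of $F_\infty$ to a square. Then every $P$-invariant $u:Q\to[0,1]$ has variation at most a constant depending only on $f$ and $g$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $u_n^+$ be obtained by averaging $u$ over each $n$-cell, and define $u_n^-$ likewise from the cells of the inverse map. We claim that $u_n^\pm\to u$ in $L^1$.

Fix $k$ and a Lipschitz function $\varphi$. For almost every $p$ there is $\tau\ge k$ such that $P^k=T^\tau$ on the $n$-cell of $p$ for all $n\ge\tau$. By \eqref{cell}, the oscillation of $\varphi\circ P^k$ on this cell is at most $\operatorname{Lip}(\varphi)(\theta^k+\theta^{n-\tau})$. Since $\|u-\varphi\circ P^k\|_1=\|u-\varphi\|_1$, we get
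\[
\limsup_{n\to\infty}\|u-u_n^+\|_1\le2\|u-\varphi\|_1+\operatorname{Lip}(\varphi)\theta^k .
\]
Let $k\to\infty$ and then $\varphi\to u$. The mirror argument handles $u_n^-$.

\emph{Step 2.} Define $m_0=0$, $m_n=1/(h'(y)-m_{n-1}\circ T)$ and $e_n=(1,m_n)$. Then $|m_n|\le\theta$, the function $m_n$ is $C^1$ on each $n$-cell, and
\[
DT\,e_n=m_n\,(e_{n-1}\circ T),\qquad DT\,(0,1)=e_{n-1}\circ T+m_n^{-1}(0,1).
\]
In particular $|DT^ke_n|\le\theta^k$ for $k\le n$. The derivatives $a_n=e_n\cdot\nabla m_n$ and $b_n=\partial_ym_n$ satisfy
\[
a_n=m_n^3\,(a_{n-1}\circ T-h''(y)),\qquad
b_n=m_n^2\,(a_{n-1}\circ T-h''(y))+m_n\,b_{n-1}\circ T .
\]
As $\theta<1$, the gradient of $m_n$ is bounded uniformly in $n$. The same holds for the mirror field $e_n^-(x,y)=(m_n(y,x),1)$, and $\det(e_n,e_n^-)\ge1-\theta^2$.

\emph{Step 3.} Split a test field as $X=X^++X^-$, with $X^+$ parallel to $e_n$ and $X^-$ parallel to $e_n^-$. Then $|X^\pm|\le C$. Off the cell boundaries, $\dv X^\pm$ is bounded by a constant which depends on $X$ but not on $n$. Put $Y=u_n^+X^++u_n^-X^-$. By Step 1, the pointwise divergence of $Y$ satisfies
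\[
\int_Q\dv Y=\int_Q\bigl(u_n^+\dv X^++u_n^-\dv X^-\bigr)\longrightarrow\int_Qu\dv X .
\]
By the divergence theorem, the left side is at most the total absolute flux of the jumps of $Y$ through the cell boundaries.

The forward cells are separated by the sets $\Gamma_k$, $0\le k<n$, of points which first hit $\cS$ at time $k$. These are finite unions of stable curves. The backward cells are separated by finitely many unstable curves, so the two families meet in finitely many points. At every other point of $\Gamma_k$, the first term of
\[
Y=u_n^-X+(u_n^+-u_n^-)X^+
\]
is continuous. So it is enough to bound the absolute flux of $X^+$ through $\Gamma_k$, from either side. Near $\Gamma_k$ the map $T^k$ is an area-preserving diffeomorphism, and therefore preserves flux. It sends $\Gamma_k$ injectively into $\cS\cap Q$, which has finite length, and it sends $X^+$ to a field of size at most $C\theta^k$. Thus $\Gamma_k$ contributes at most $C\theta^k$.

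The mirror estimate covers the backward cells. Hence $\int u\dv X\le C\sum_k\theta^k$.
\end{proof}

\begin{lemma}\label{zero}
Let $u$ be an $F_\infty$-invariant function with values in $[0,1]$, whose variations on the squares $Q_\ell$ are uniformly bounded. Then $u$ is constant almost everywhere.
\end{lemma}

\begin{proof}
The jumps of $u$ across the grid are at most $1$. So $H=|\partial_xu|$ and $V=|\partial_yu|$ are measures on the cylinder, with uniformly bounded mass on closed squares. The measure $H$ is the integral over $y$ of the variation measures of $u(\cdot,y)$ \cite[Section 3.11]{AFP}, so it gives no mass to a horizontal line. Likewise $V$ gives no mass to a vertical line.

The map $F_\infty$ is an area-preserving $C^2$ diffeomorphism from $\{y\notin\Z\}$ onto $\{x\notin\Z\}$. Differentiating $u(x,y)=u(y,h(y)-x)$ on the first set, in the sense of distributions, gives
\[
\partial_xu=-(\partial_yu)\circ F_\infty,\qquad
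\partial_yu=\bigl(\partial_xu+h'(x)\,\partial_yu\bigr)\circ F_\infty .
\]
Since $H$ is carried by the first set and $V$ by the second, we obtain
\[
(F_\infty)_*H=V,\qquad |h'(x)|\,V\le H+(F_\infty)_*\bigl(V|_{\{y\notin\Z\}}\bigr).
\]
Integrate against $\chi=e^{-\eta|y-x|}$, which $F_\infty^{\pm1}$ changes by a factor at most $e^{C\eta}$. The result is
\[
\inf|h'|\int\chi\,dV\le2e^{C\eta}\int\chi\,dV<\infty .
\]
For small $\eta>0$ this forces $V=0$, and then $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{erg}]
A $T$-invariant function lifts to an $F_\infty$-invariant one. So the two lemmas, with $P=T$, show that $T$ is ergodic.

Conservativity is now a case of Atkinson's theorem \cite{At}, and we recall the argument. Let $\gamma_n=\sum_{k<n}\gamma\circ T^k$, and let $Z$ be the set where $\gamma_n\ne0$ for all $n\ge1$. If $Z$ had positive area, a typical orbit would visit it with positive frequency. The values of $\gamma_n$ at the times of these visits are distinct integers. This contradicts $\gamma_n=o(n)$, which follows from $\int\gamma=0$ and Birkhoff's theorem.

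So the first return map to a square is defined almost everywhere. Applying the two lemmas with this $P$ shows that $F_\infty$ is ergodic.
\end{proof}

\section{Recurrence of the Collision Map}

In this section we prove Theorem \ref{main}. We state four lemmas, deduce the theorem, and then prove the lemmas. Cells and $\cS$ now refer to $F$, and constants may depend on $L$.

\subsection{Intermediary Lemmas}

\begin{lemma}[Distortion]\label{dist}
For each $n$-cell $w$ there is a number $\Lambda_w$ such that $|D_pF^n\xi|\asymp\Lambda_w|\xi|$ for all $p\in w$ and all $\xi=(\xi_0,\xi_1)$ with $|\xi_0|\le\theta|\xi_1|$. Moreover $\area(w)\le C/\Lambda_w$.
\end{lemma}

Let $B$ be the part of the phase space outside the closed squares of level greater than $L$. The velocity is bounded on $B$, so $\mu(B)<\infty$. An \emph{excursion} is a maximal orbit segment outside $B$, finite or not, which follows a visit to $B$. Let $Z$ be a set of points lying on excursions. By invariance, $\mu(Z)$ is the integral over $B$ of the number of visits to $Z$ in the ensuing excursion. Hence
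\begin{equation}\label{count}
\mu(Z)\le n\mu(B)\quad\text{if each excursion visits $Z$ at most $n$ times.}
\end{equation}

Let $w\subset B$ be an $n$-cell, $n\ge1$, whose images $Fw,\dots,F^nw$ lie outside $B$. The nonempty pieces $F^n(w\cap\{x=x_0\})$ are called \emph{leaves}. The levels of $Fw,\dots,F^nw$ form the \emph{itinerary} of such a leaf. Up to a null set, the leaves partition the union of all excursions. We equip the set of leaves with the measure $\nu$ given by $dx_0/\Lambda_w$ for each $w$. The mirror construction gives \emph{stable leaves}, whose points are on their way to $B$, and a measure $\nu'$.

\begin{lemma}[Transverse Measure]\label{trans}\leavevmode
\begin{enumerate}
\item[(a)] If $Z$ is covered by leaves, then $\mu(Z)\asymp\int|Z\cap W|\,d\nu(W)$.
\item[(b)] The leaves which meet a subset $I$ of a stable curve in $Q_\ell$ have $\nu$-measure at most $C\ell|I|$.
\item[(c)] Let $\mathcal X$ be a family of leaves and $\mathcal Y$ a family of stable leaves in $Q_\ell$. If each member of $\mathcal X$ meets each member of $\mathcal Y$, then the intersection points form a set of $\mu$-measure at least $c\,\nu(\mathcal X)\nu'(\mathcal Y)/\ell$.
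\end{enumerate}
\end{lemma}

Put $\sigma=\theta^{1/(2K)}$. Let $\cW_N$ be the set of leaves whose itinerary never exceeds $N$. On $\cW_N$ define $d\nu_N=\sigma^{N-\ell}d\nu$, where $\ell$ is the level of the leaf. The number $M_N=\int|W|\,d\nu_N$ is finite by (a).

\begin{lemma}[Growth]\label{growth}
We have $\nu_N(\cW_N)\le C(1+M_N)$, with $C$ independent of $N$.
\end{lemma}

Next we fix a place where curves will meet. A curve \emph{extends $r$ from $p$} if it contains $p$ and has length at least $r$ on each side of $p$. We shall use the following fact.
\begin{itemize}
\item[$(*)$] If an unstable curve extends $r$ from $p$, a stable curve extends $r$ from $p'$, and $|p-p'|<(1-\theta)r$, then the curves meet at distance less than $r$ from both points.
\end{itemize}
Indeed, take the closed intervals of radius $|p-p'|/(1-\theta)$ about the ordinate of $p$ and the abscissa of $p'$. The two graph functions are $\theta$-Lipschitz and map these intervals into each other, so their composition has a fixed point.

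Let $\rho(p)$ be the distance from $p$ to the grid, and put
\[
G_r^\pm=\{p\in Q:\rho(T^{\pm k}p)>3r\theta^k\text{ for all }k\ge0\}.
\]
The complement of $G_r^\pm$ has area at most $\sum_k12r\theta^k$. So we can fix a small $R>0$ and a set $G\subset G_R^+\cap G_R^-$ of positive area and of diameter less than $\kappa=(1-\theta)R/3$. We place a copy of $G$ in each square. A curve is \emph{central} if it extends $R$ from a point within $\kappa$ of $G$. By $(*)$, a central unstable curve meets every central stable curve of the same level.

\begin{lemma}[Climbing]\label{climb}
For each $\delta>0$ there is $c_\delta>0$ such that, for each integer $D\ge0$, the following holds with suitable $n(D)$ and $\ell(D)$. Every unstable curve $W$ with $|W|\ge\delta$ and level $\ell\ge\ell(D)$ contains disjoint arcs of total length at least $c_\delta$, each of which is mapped by some $F^n$, $1\le n\le n(D)$, onto a central piece of $F^nW$ at level $\ell+D$. These arcs have their closures in $W$, and they avoid $B$ on the way.
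\end{lemma}

It matters that $c_\delta$ does not depend on $D$.

\subsection{Joining Outgoing and Incoming Orbits}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that almost every point of $B$ returns to $B$. The first return map then preserves a finite measure, so Poincar\'e's theorem gives both assertions for almost every point of $B$. These sets exhaust the phase space as $L\to\infty$.

Let $\Omega^\pm$ be the set of points of $B$ which never return under $F^{\pm1}$. The first return map is a measure-preserving bijection from $B\setminus\Omega^+$ to $B\setminus\Omega^-$, so $\mu(\Omega^+)=\mu(\Omega^-)$. Suppose this number is positive. Below, $N$ is large and no constant depends on $N$.

\emph{Step 1: there are many long leaves.} The images of $\Omega^+$ are disjoint, so almost every orbit from $\Omega^+$ spends finite time in any given set of finite measure. In particular it passes above level $N$. Its last point before it first does so lies on a leaf of $\cW_N$, at a level above $N-K$. These points form a set of measure $\mu(\Omega^+)$. Thus $M_N\ge c$ by Lemma \ref{trans}(a), and Lemma \ref{growth} gives $\nu_N(\cW_N)\le CM_N$.

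Fix $\delta\le R$ with $C\delta\le\frac12$, and call a leaf \emph{long} if $|W|\ge\delta$. Long leaves account for at least half of $M_N$. Let $A_{N,d}$ be the union of the long leaves of $\cW_N$ at level $N-d$. Then
\begin{equation}\label{long}
\sum_{d\ge0}\sigma^d\mu(A_{N,d})\ge c .
\end{equation}

\emph{Step 2: many of them lie near level $N$.} Central leaves are long, so Lemma \ref{climb} can be applied repeatedly. By Lemma \ref{dist}, after $j$ applications a proportion at least $c_1^j$ of the original leaf has climbed $jD$ levels. Here $c_1\in(0,1)$ does not depend on $D$. Choose $D$ with $\sigma^D<c_1$, and put $j=\lfloor d/D\rfloor+1$.

If $N-d\ge\ell(D)$, it follows that a subset of $A_{N,d}$ of measure at least $c\,c_1^j\mu(A_{N,d})$ passes above level $N$ within $jn(D)$ steps, avoiding $B$. Such a point is one of the last $jn(D)$ points of its excursion before the first passage above $N$. By \eqref{count},
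\[
\mu(A_{N,d})\le Cjc_1^{-j}.
\]
The series $\sum_d\sigma^djc_1^{-j}$ converges, and the levels below $\ell(D)$ contribute $O(\sigma^N)$ to \eqref{long}. So there is $d_0$ such that, for every large $N$, we have $\mu(A_{N,d})\ge c$ for some $d\le d_0$.

\emph{Step 3: the two streams cross.} Let $n_*$ be a large constant. Let $\mathcal X_N$ be the family of central leaves at level $N+1$ whose itinerary has at most $n_*$ entries above $N$. Apply Lemma \ref{climb}, with $d+1$ in place of $D$, to the leaves in $A_{N,d}$. If $n_*\ge n(1),\dots,n(d_0+1)$, then a set of measure at least $c$ reaches the leaves of $\mathcal X_N$ within $n_*$ steps. Their union therefore has measure at least $c/n_*$, and $\nu(\mathcal X_N)\ge c$ by Lemma \ref{trans}(a).

The mirror argument, starting from $\Omega^-$, gives $\nu'(\mathcal Y_N)\ge c$ for the corresponding family $\mathcal Y_N$ of central stable leaves. By Lemma \ref{trans}(c), the two families intersect in a set $Z_N\subset Q_{N+1}$ with
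\[
\mu(Z_N)\ge c/N .
\]
An excursion which visits $Z_N$ has at most $2n_*$ points above level $N$. Taking the least such $N$, we see that each excursion visits the disjoint union $\bigcup_NZ_N$ at most $2n_*$ times. By \eqref{count}, $\sum_N\mu(Z_N)\le2n_*\mu(B)$. This contradicts the divergence of the harmonic series.
\end{proof}

\subsection{Proof of Intermediary Lemmas}

\begin{proof}[Proof of Lemma \ref{dist}]
The expansion factor is $\prod_{k=2}^{n+1}|\omega_k|^{-1}$, and $|\omega_k|\ge\theta_0$ in this product. For $|\omega_k|\le\theta$, the derivative of \eqref{slope} with respect to $\omega_k$ is at most $\theta^2(1+O(1/L))\le\theta$. Take two choices of $(p,\xi)$. By \eqref{cell}, their slopes satisfy
\[
|\omega_{k+1}-\omega'_{k+1}|\le\theta|\omega_k-\omega'_k|+C(\theta^k+\theta^{n-k}).
\]
So $\sum_k|\omega_k-\omega_k'|\le C$, and the two products are comparable. A vertical segment meets $w$ in an arc whose image has length at most $1$. This gives the bound on the area.
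\end{proof}

\begin{proof}[Proof of Lemma \ref{trans}]
Regard the label $x_0$ of a leaf as a function on the open set $F^nw\subset Q_\ell$. By \eqref{dens} and the invariance of $\mu$, we have $|\det DF^n|\asymp1/\ell$ on $w$. The second column of $DF^n$ has size $\asymp\Lambda_w$. Inverting the matrix gives
\[
|\nabla(x_0/\Lambda_w)|\asymp\ell .
\]
The sets $F^nw$ are disjoint, so we may argue on each and sum. Part (a) is the coarea formula combined with \eqref{dens}. Part (b) follows by integrating the gradient bound over $I$. For (c), the function $x_0/\Lambda_w$ and its mirror analogue form a map to $\R^2$ with Jacobian at most $C\ell^2$. Hence the set $Z$ of intersection points satisfies $\nu(\mathcal X)\nu'(\mathcal Y)\le C\ell^2\area(Z)\le C\ell\,\mu(Z)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
Call the points of $W\cap\cS$ the \emph{cut points} of $W$. Their number is bounded. Let $J$ be the $\nu_N$-measure of the leaves which have a cut point. It is finite by Lemma \ref{trans}(b).

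Follow an endpoint of a leaf backwards. After some number $k\ge1$ of steps, it becomes either a cut point of an ancestor leaf, or a cut point or end of the initial vertical segment. The least such $k$ is its \emph{age}. Each ancestor produces boundedly many endpoints of age $k$. In $k$ steps the density $\sigma^{N-\ell}/\Lambda_w$ is multiplied by at most $C\sigma^{-Kk}\theta^k=C\theta^{k/2}$. The initial segments fill at most $K$ squares. Therefore
\begin{equation}\label{age}
\nu_N\{W\text{ has an endpoint of age }k\}\le C\theta^{k/2}(1+J).
\end{equation}
Summing over $k$, we see that it suffices to prove $J\le C(1+M_N)$.

By \eqref{age} we can fix $n$, independent of $N$, so that the leaves with an endpoint older than $n$ have measure at most $(1+J)/2$. For $\eta>0$, the leaves of length at least $\eta$ have measure at most $M_N/\eta$. Call the remaining leaves \emph{exceptional}. We claim that, for small $\eta$, the cut points of exceptional leaves in $Q_\ell$ lie in a subset of $\cS$ of length $O(1/\ell)$. Given this, Lemma \ref{trans}(b) yields
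\[
J\le\frac{1+J}2+\frac{M_N}\eta+C\sum_{\ell\le N}\sigma^{N-\ell},
\]
which completes the proof.

To prove the claim we may assume $\ell$ is large. The indices $j,k$ will range over $[-n,1]$. For $\tau\in(0,1)$ solve the limit recursion $z_{i-1}=h(z_i)-z_{i+1}$ backwards from $z_2=0$, $z_1=\tau$. The values of $\tau$ at which some $z_k$ is an integer divide $(0,1)$ into finitely many intervals. Choose $\eta$ so that all of them are longer than $4\eta$. On such an interval $(a,b)$, each function $\zeta_k=\{\eps^{k-1}z_k\}$ increases with speed at least $1$, by the mirror version of \eqref{slope}. Hence
\begin{equation}\label{spread}
\tau-a\le\zeta_k\le1-(b-\tau),\qquad\text{and so}\qquad\zeta_j-\zeta_k<1-4\eta .
\end{equation}

Consider a point of $\cS\cap Q_\ell$ for which $\tau=\{t_1\}\in(a+C/\ell,\,b-C/\ell)$, with $C$ large. By \eqref{spread}, each $z_k$ is at distance more than $C/\ell$ from $\Z$. Backward induction in \eqref{rec} then gives $\{t_k\}=\{z_k\}+O(1/\ell)$, with an implied constant independent of this $C$. So any two of the numbers $\{\eps^{k-1}t_k\}$ differ by less than $1-2\eta$.

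Along an exceptional leaf, on the other hand, all these numbers increase with $t_1$, at speed at most $1$. An endpoint of age $i\le n$ has $t_{2-i}\in\Z$. So one of the numbers tends to $0$ at the lower end, and one tends to $1$ at the upper end. As the leaf is shorter than $\eta$, these two differ by more than $1-2\eta$ at each of its points.

Thus a cut point of an exceptional leaf has $\{t_1\}$ within $C/\ell$ of a fixed finite set. Since $\cS\cap Q_\ell$ consists of boundedly many curves with $|dy/dx|\ge\theta_0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{climb}]
\emph{Step 1: limit orbits which climb.} Let $U$ be the set of points at horizontal distance less than $(1-\theta)r$ from the middle third of $W$. For $r<\theta_0\delta/3$ it lies in the square, and its area is at least $\frac23(1-\theta)\delta r$. We have
\[
\area\{p\in U:\rho(T^kp)\le3r\theta^k\}\le\min(12r\theta^k,\,C_kr^2).
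\]
The first bound holds because $T$ preserves area. For the second, $U$ is a union of translates of an unstable curve. The image of each under $T^k$ has at most $C^k$ pieces, and each piece has length $O(r)$ within $3r$ of the grid.

The sum of these bounds over $k$ is $o(r)$, uniformly in $W$. So we can fix $r<\min(\delta/6,\kappa/2)$ and $c_0>0$, depending only on $\delta$, with $\area(U\cap G_r^+)\ge2c_0$. Fix also $n_0\ge1$ with $\theta^{n_0}<\delta/6$.

By Theorem \ref{erg}, almost every $F_\infty$-orbit from $Q_0$ visits the copy of $G$ in $Q_D$ infinitely often. Choose $n(D)$ so that, outside a subset of $Q_0$ of area $c_0$, there is such a visit at a time $n\in[n_0,n(D)]$. The points $p\in U\cap G_r^+$ which have such a time $n$ form a set $U'$ of area at least $c_0$. For these points,
\[
\rho(T^kp)>3\rho_k\quad(0\le k\le n),\qquad\text{where }\rho_k=\max(r\theta^k,R\theta^{n-k}).
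\]

\emph{Step 2: true orbits starting on $W$.} Place $p\in U'$ in $Q_\ell$. By \eqref{rec}, $F=F_\infty+O(1/\ell)$, and $F_\infty$ is uniformly Lipschitz on squares. So if $\ell(D)$ is large, the $F$-orbit of $p$ stays within $r\theta^{n(D)}$ of its $F_\infty$-orbit up to time $n$, and avoids $B$. In particular $\rho(F^kp)>2\rho_k$ and $F^np\in Q_{\ell+D}$. Let $w$ be the $n$-cell of $p$.

Pull back by $F^n$ the horizontal segment which crosses $Q_{\ell+D}$ through $F^np$. The piece containing $p$ extends $r$ from $p$. Indeed, a closer endpoint would lie on the grid at some time $k\le n$, while being within $r\theta^k$ of $F^kp$. By $(*)$, this piece meets $W$ at a point $p'\in w$, more than $\delta/6$ from the ends of $W$. Also $|F^kp'-F^kp|<r\theta^k$, and hence $\rho(F^kp')>R\theta^{n-k}$.

The arc $W\cap w$ contains $p'$ and has length at most $\theta^n<\delta/6$. So its closure lies in $W$, and each of its ends lands on the grid at some time $k\le n$. At that time the end is more than $R\theta^{n-k}$ from $F^kp'$. Therefore $F^n(W\cap w)$ extends $R$ from $F^np'$. Since $F^np'$ is within $2r<\kappa$ of $G$, this piece is central.

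\emph{Step 3: total length.} By Lemma \ref{dist}, $|W\cap w|\ge cR/\Lambda_w\ge c\area(w)$. The finitely many cells $w$ so obtained cover $U'$, and any two are nested or disjoint. The maximal ones give disjoint arcs of total length at least $c\,c_0$, which does not depend on $D$.
\end{proof}

\section{Escaping and Bounded Orbits}

\begin{proof}[Proof of Theorem \ref{orbits}]
Take an unstable curve of length at least $R$ at a high level $\ell$. Apply Lemma \ref{climb} with $\delta=R$ and a fixed $D$, choose one of the resulting central pieces, and repeat. This gives a sequence of arcs of the initial curve, each containing the closure of the next. A common point has a nonsingular forward orbit. It visits the levels $\ell+D,\ell+2D,\dots$ at intervals of at most $n(D)$ steps, and it stays at level at least $\ell-Kn(D)$. The orbit is escaping for $D=1$ and bounded for $D=0$.
\end{proof}

\section{Conclusions}

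Ergodicity of the limit map reduces to the inequality $|h'|>2$, applied to the variation of an invariant function. Recurrence of the collision map depends in addition on the growth of the invariant density, through the divergence of $\sum1/\mu(Q_\ell)$. The statistical theorems of \cite{Zh}, namely exponential mixing, the central limit theorem and global global mixing, are neither used nor reproved here. We have used no property of the low energy region other than its finite measure, so our argument does not decide whether $F$ itself is ergodic.

\end{document}
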